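\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tin}{\theta^{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Global solutions of the magneto-geostrophic equation]{Global renormalized solutions of the non-diffusive magneto-geostrophic equation for every integrable initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35; 35A01; 35A02; 35D30; 76W05}

\begin{abstract}
We consider the magneto-geostrophic equation without thermal diffusion, an active scalar equation with an even and unbounded Fourier symbol. We prove that every non-constant integrable datum launches infinitely many global weak solutions that are strongly continuous in time, have a continuous velocity at positive times, and conserve the whole distribution function. Moreover, such solutions approximate every continuous path of rearrangements in $L^{2}$. Because no compactness argument is available, we apply convex integration to doubly stochastic kernels that record the origin of the fluid particles.
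\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from physics}
The magnetic field of the Earth is sustained by convection in its liquid core. Moffatt and Loper \cite{ML94} and Moffatt \cite{M08} modeled this motion by balancing the Coriolis, Lorentz, pressure and buoyancy forces, with inertia and viscosity neglected. The velocity is then a linear function of the buoyancy, which it transports. The resulting active scalar equation is called the magneto-geostrophic (MG) equation.

The diffusivity of buoyancy in the core is very small, so the non-diffusive equation is the natural idealization. In that case the buoyancy should only be rearranged by the flow. The purpose of this manuscript is to construct global solutions with this property from arbitrary initial data.

\subsection{Previous results}
We set $\T^{d} \triangleq (\R/2\pi\Z)^{d}$ for $d \geq 2$, with Lebesgue measure normalized to have mass one. We study
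\begin{equation}\label{eq}
\partial_{t}\theta + \dv(\theta u) = 0, \qquad u = T\theta, \qquad \widehat{T\theta}(k) \triangleq m(k)\hat{\theta}(k) \quad \text{for } k \in \Z^{d},
\end{equation}
where $\theta$ is real-valued. For the MG equation $d = 3$, $m(k) = 0$ if $k_{3} = 0$, and otherwise
\begin{equation}\label{MG}
m(k) = \frac{1}{a^{2}k_{3}^{2}|k|^{2} + b^{2}k_{2}^{4}}
\begin{pmatrix}
a k_{2}k_{3}|k|^{2} - b k_{1}k_{2}^{2}k_{3}\\
-a k_{1}k_{3}|k|^{2} - b k_{2}^{3}k_{3}\\
b k_{2}^{2}(k_{1}^{2} + k_{2}^{2})
\end{pmatrix}.
\end{equation}
The constants $a, b > 0$ measure the rotation and the ambient magnetic field (see \cite{FV11a, FV11b}). This symbol is even, and it grows like $|k|$ along the frequencies $(N^{2}, N, 1)$.

Friedlander and Vicol proved global regularity when a full Laplacian is added to \eqref{eq} \cite{FV11a}. Without diffusion they proved local well-posedness for analytic data and ill-posedness in Sobolev spaces \cite{FV11b}. Fractional diffusion was studied by Friedlander, Rusin, and Vicol \cite{FRV12}, and a viscous constitutive law by Friedlander and Suen \cite{FS15}.

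For a bounded odd symbol, such as that of the surface quasi-geostrophic equation, a commutator structure makes the nonlinearity weakly continuous. Resnick \cite{R95} used it to obtain global weak solutions from all $L^{2}$ data. Even symbols lack this structure, and their weak solutions have instead been constructed by convex integration, which goes back to Nash \cite{N54} and was brought to fluid mechanics by De Lellis and Sz\'ekelyhidi Jr. \cite{DS09, DS13}. For the incompressible porous media equation we refer to \cite{CFG11, S12, CCF21}. Shvydkoy \cite{S11} constructed non-zero bounded solutions with compact support in time for a class of even symbols that includes \eqref{MG}.

The closest work to ours is that of Isett and Vicol \cite{IV15}, for which the MG equation was one of the motivating examples. For non-odd symbols they constructed H\"older continuous solutions that emanate from smooth data, and showed that such solutions approximate any smooth field with constant mean in the sense of distributions. More recently, Gismondi \cite{G26} constructed integrable stationary solutions for non-odd symbols of Calder\'on--Zygmund type, and pointed out that \eqref{MG} lies outside the scope of his method.

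To the best of our knowledge, the existence of weak solutions to the non-diffusive MG equation from general non-smooth data has remained open. So has the existence, even from general analytic data, of a global solution that conserves the $L^{2}$-norm.

\begin{remark}
Regularizing \eqref{eq} and passing to the limit fails for two reasons. The conserved quantities do not make $\theta u$ integrable, and the product is not weakly continuous. The usual convex integration meets a different obstacle. It cancels a flux error by adding oscillations to $\theta$ whose variance is comparable to that error. This changes the $L^{p}$-norms of $\theta$, and the change is not small when the data are rough.
\end{remark}

\begin{remark}
Our proof rests on three observations.

First, the unboundedness of \eqref{MG} is helpful. A wave of amplitude $A$ in the direction $k$ carries the mean flux $A^{2}m(k)$. Three directions close to the $k_{1}$-axis therefore cancel any flux error with an arbitrarily small amplitude.

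Second, to conserve the distribution function we do not iterate on $\theta$. We iterate on the probability density $\rho(t,x,y)$ that the particle at $(t,x)$ has the label $y$. The flux error then depends on $y$. Nevertheless, one wave per direction cancels it for all labels at once; see \eqref{amp}.

Third, the symbol vanishes in the vertical direction. Waves in that direction separate the labels and create almost no velocity, so they drive $\rho$ to a Dirac mass in $y$.

Several ingredients are due to others. The mean flux of a wave, the expansion of a multiplier acting on it, and the addition of a constant flux to obtain positive coefficients are used in \cite{IV15}. Adding waves one direction at a time is from \cite{N54}, and the partition of unity in the velocity variable is from \cite{DS13}. Doubly stochastic kernels were introduced as relaxed incompressible flows by Brenier \cite{B89}. Our limit is a back-to-labels map in the terminology of Constantin \cite{C01}.
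\end{remark}

\section{Statement of main results}
We work with a class of symbols that contains \eqref{MG}. We call $k \in \Z^{d}$ \emph{regular} if $k_{d} \neq 0$ and if, at the lattice points of some open cone containing $k$, $m$ agrees with a function that is smooth on that cone and homogeneous of degree zero. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] The symbol $m: \Z^{d} \to \R^{d}$ is even, $m(0) = 0$, $k\cdot m(k) = 0$, and $|m(k)| \leq C(1+|k|)^{N_{0}}$ for some $C, N_{0} \geq 0$.
\item[(H2)] For every $\Lambda \geq 1$ there are regular $k^{1}, \dots, k^{d}$ such that $m(k^{1}), \dots, m(k^{d})$ is a basis of $\R^{d}$ in which the coordinates of every $v \in \R^{d}$ are bounded by $|v|/\Lambda$.
\item[(H3)] There is a regular $k^{0}$ such that $m(k^{0}) = 0$.
\end{enumerate}
We verify in Subsection \ref{sub:symbols} that \eqref{MG} satisfies (H1)--(H3) for all $a, b > 0$. So does the symbol of hydrostatic flow in a porous medium, in every dimension.

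\begin{define}
Let $I$ be an open interval. We call $\theta \in C(I; L^{1}(\T^{d}))$ a \emph{solution} on $I$ if $u = T\theta$ is a continuous function on $I \times \T^{d}$ and \eqref{eq} holds in the sense of distributions. We call it \emph{renormalized} if in addition
\begin{equation*}
\partial_{t}\beta(\theta) + \dv(\beta(\theta)u) = 0
\end{equation*}
for every bounded Borel function $\beta: \R \to \R$.
\end{define}

\subsection{The case of prescribed initial data}
We denote by $\Pi$ the average in the vertical variable $x_{d}$. Constant data are stationary, so we exclude them.

\begin{theorem}\label{thm1}
Assume (H1)--(H3). Let $p \in [1,\infty)$ and let $\tin \in L^{p}(\T^{d})$ be non-constant. Then there are infinitely many $\theta \in C([0,\infty); L^{p}(\T^{d}))$ with $\theta(0) = \tin$ that are renormalized solutions on $(0,\infty)$ and have the following properties.
\begin{enumerate}
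\item There are measure-preserving maps $Y(t): \T^{d} \to \T^{d}$ with $Y(0) = \mathrm{id}$ such that $\theta(t) = \tin\circ Y(t)$ and, on $(0,\infty) \times \T^{d}$,
\begin{equation}\label{labels}
\partial_{t}(\varphi\circ Y) + \dv((\varphi\circ Y)u) = 0 \qquad \text{for all } \varphi \in L^{1}(\T^{d}).
\end{equation}
In particular, $\theta(t)$ and $\tin$ have the same distribution function for every $t$.
\item For every $\phi \in C_{c}^{\infty}([0,\infty)\times\T^{d})$,
\begin{equation}\label{weak}
\int_{0}^{\infty}\Big[\int_{\T^{d}}\theta(\partial_{t}\phi + u\cdot\nabla\phi)\,dx\Big]dt + \int_{\T^{d}}\tin\phi(0)\,dx = 0,
\end{equation}
where the bracket is a bounded continuous function of $t > 0$.
\item If $\Pi\tin = 0$, then $\Pi\theta(t) = 0$ for every $t$.
\end{enumerate}
\end{theorem}

The third property accommodates the convention of \cite{FV11a, FV11b} that $\theta$ has zero vertical mean. If conservation of the distribution function is weakened to dissipation, the scalar itself can be made continuous.

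\begin{theorem}\label{thm2}
Assume (H1)--(H2). Let $p \in [1,\infty)$, let $\tin \in L^{p}(\T^{d})$ be non-constant, and let $\varepsilon: (0,\infty) \to (0,\infty)$ be continuous. Then there is a solution $\theta$ on $(0,\infty)$ that is continuous on $(0,\infty)\times\T^{d}$, converges to $\tin$ in $L^{p}$ as $t \searrow 0$, and satisfies (2)--(3) of Theorem \ref{thm1}. Moreover, for every $t > 0$ and every convex $\beta \geq 0$,
\begin{equation*}
\|\theta(t) - e^{t\Delta}\tin\|_{L^{\infty}} \leq \varepsilon(t) \qquad\text{and}\qquad \int_{\T^{d}}\beta(\theta(t))\,dx \leq \int_{\T^{d}}\beta(\tin)\,dx.
\end{equation*}
\end{theorem}

\begin{remark}
We do not claim that $u$ is integrable up to $t = 0$, even for smooth data. This is why \eqref{weak} is written as an iterated integral. For general $\tin \in L^{2}$ the initial velocity $T\tin$ is not even a function. Nor do we claim that the maps $Y(t)$ are invertible.
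\end{remark}

\subsection{The case of prescribed trajectories}
A \emph{rearrangement} of $\tin$ is a function on $\T^{d}$ with the same distribution function.

\begin{theorem}\label{thm3}
Assume (H1)--(H3), and let $\tin \in L^{2}(\T^{d})$ be non-constant. Let $I$ be an open interval, $J \subset I$ be relatively closed, and $\varepsilon: I \to (0,\infty)$ be continuous. Suppose that $f \in C(J; L^{2}(\T^{d}))$ and that each $f(t)$ is a rearrangement of $\tin$. Then there is a renormalized solution $\theta \in C(I; L^{2}(\T^{d}))$, consisting of rearrangements of $\tin$, such that
\begin{equation*}
\|\theta(t) - f(t)\|_{L^{2}} \leq \varepsilon(t) \qquad \text{for all } t \in J.
\end{equation*}
In particular, any two rearrangements of $\tin$ are joined by a renormalized solution in any prescribed positive time.
\end{theorem}

\begin{remark}
Theorem \ref{thm3} is false for every bounded symbol, so (H2) cannot be weakened to the mere existence of a basis. Indeed, if $m$ is bounded, then locally uniform $L^{2}$-limits of weak solutions are weak solutions. Thus $\tin(x - tv)$ would solve \eqref{eq} for every $v \in \R^{d}$, which forces $\tin$ to be constant. In particular, our results do not apply to the non-hydrostatic porous media equation.
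\end{remark}

Section \ref{sec:prelim} collects notations and two lemmas on oscillating functions. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm1}--\ref{thm3}. The Appendix verifies the hypotheses and proves the two lemmas.

\section{Preliminaries}\label{sec:prelim}
We write $A \lesssim B$ if $A \leq CB$ with $C$ independent of the frequency parameter $\lambda$ introduced below. Functions of $(t,x,y)$ are defined for $x, y \in \T^{d}$. The operators $\nabla$, $\dv$, $\Pi$, $T$ and the Fourier transform act only on $x$. We define
\begin{equation*}
\|f\|_{\ast} \triangleq \sup_{\ell \in \Z^{d}}(1+|\ell|)^{-2}|\hat{f}(\ell)|,
\end{equation*}
where a further supremum over $y$ is taken if $f$ depends on $y$. We also set $\mathcal{R} \triangleq \nabla\Delta^{-1}$, acting on the non-zero Fourier modes, so that $\dv\mathcal{R}f = f$ whenever $\int f\,dx = 0$. By (H1), $T$ maps smooth functions to smooth, real, divergence-free vector fields, and it is continuous on distributions.

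A \emph{kernel} on $I$ is a smooth function $\rho: I\times\T^{d}\times\T^{d} \to (0,\infty)$ such that
\begin{equation*}
\int\rho(t,x,y)\,dy = 1 \qquad\text{and}\qquad \int\rho(t,x,y)\,dx = 1.
\end{equation*}
For any bounded function $\rho(t,x,y)$ we write $K_{\rho}\varphi(t,x) \triangleq \int\rho(t,x,y)\varphi(y)\,dy$. Then
\begin{equation}\label{dual}
\|K_{\rho}\varphi\|_{\ast} \leq \|\rho\|_{\ast}\|\varphi\|_{L^{1}}.
\end{equation}
If $\rho$ is a kernel, then Jensen's inequality shows that $K_{\rho}$ is a contraction on every $L^{p}$ at each time.

To measure how far a kernel is from a map, we use the embedding
\begin{equation*}
\iota(y) \triangleq (\cos y_{1}, \sin y_{1}, \dots, \cos y_{d}, \sin y_{d}) \in \R^{2d}.
\end{equation*}
For $1 \leq i \leq 2d$ we define the variance
\begin{equation}\label{V}
V_{i}(\rho)(t) \triangleq \iint\big(\iota_{i}(y) - K_{\rho}\iota_{i}(t,x)\big)^{2}\rho(t,x,y)\,dy\,dx = \frac{1}{2} - \|K_{\rho}\iota_{i}(t)\|_{L^{2}}^{2}.
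\end{equation}

Next, fix a regular $k$. We consider families $(f_{\lambda})_{\lambda\in\N}$ of smooth functions of $(t,x,y)$ that vanish outside a fixed compact time interval. We call such a family \emph{oscillatory} if
\begin{equation*}
f_{\lambda} = \sum_{0 < |j| \leq 4} a_{j,\lambda}(t,x,y)e^{ij\lambda k\cdot x},
\end{equation*}
where $a_{j,\lambda}$ and each of its $x$-derivatives are bounded uniformly in $(t,x,y,\lambda)$. We call it \emph{negligible} if $\|f_{\lambda}\|_{C^{N}_{t,x,y}} \lesssim \lambda^{-N}$ for every $N$. Both classes are stable under multiplication by a fixed smooth function, and $T$ preserves negligible families.

\begin{lemma}\label{lem:osc}
If $f_{\lambda}$ is oscillatory or negligible, then uniformly in $(t,y)$,
\begin{equation*}
\|\mathcal{R}f_{\lambda}\|_{L_{x}^{\infty}} + \Big|\int f_{\lambda}\,dx\Big| \lesssim \lambda^{-1} \qquad\text{and}\qquad \|f_{\lambda}\|_{\ast} \lesssim \lambda^{-2}.
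\end{equation*}
\end{lemma}

\begin{lemma}\label{lem:symbol}
Let $A$ be smooth, compactly supported in time, and independent of $\lambda$. Let $j \in \{1,2\}$, $c \in \R$, and $f_{\lambda} \triangleq Ae^{i\lambda(jk\cdot x - ct)}$. Then $\Pi f_{\lambda}$ is negligible, and $\lambda(Tf_{\lambda} - m(k)f_{\lambda})$ is oscillatory.
\end{lemma}

Lemma \ref{lem:symbol} is a version for linear phases of the microlocal lemma of \cite{IV15}. We prove both lemmas in the Appendix, because our symbol is unbounded.

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec:proofs}
Hereafter we fix a non-constant $\tin \in L^{1}(\T^{d})$.

\subsection{Proofs of Theorems \ref{thm1}--\ref{thm3} assuming Proposition \ref{prop:h}}

\begin{proposition}\label{prop:h}
Assume (H1)--(H2). Let $\rho_{0}$ be a kernel on an open interval $I$, and let $\epsilon: I \to (0,\infty)$ be continuous. Then there are linear maps $K(t): L^{1} \to L^{1}$ and a continuous vector field $u$ on $I\times\T^{d}$ such that the following holds. For every $p \in [1,\infty)$ and $\varphi \in L^{p}$ we have $K\varphi \in C(I;L^{p})$, the Fourier coefficients of $K\varphi$ are $C^{1}$ in time, and
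\begin{subequations}
\begin{align}
& u = TK\tin, \qquad \partial_{t}K\varphi + \dv((K\varphi)u) = 0, \qquad \Pi K\varphi = \Pi K_{\rho_{0}}\varphi, \label{h1}\\
& \|K\varphi - K_{\rho_{0}}\varphi\|_{\ast} + \|\partial_{t}(K\varphi - K_{\rho_{0}}\varphi)\|_{\ast} \leq \epsilon(t)\|\varphi\|_{L^{1}}. \label{h2}
\end{align}
\end{subequations}
Moreover, we can arrange either one of the following:
\begin{enumerate}
\item[(a)] provided (H3) holds, $K(t)\varphi = \varphi\circ Y(t)$ for measure-preserving maps $Y(t)$;
\item[(b)] $K = K_{\rho}$ for a continuous $\rho \geq 0$ with $\int\rho\,dx = \int\rho\,dy = 1$ and $|\rho - \rho_{0}| \leq \epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1} assuming Proposition \ref{prop:h}]
Let $G_{t}$ be the heat kernel on $\T^{d}$. Fix $v \in \R^{d}$ and $\epsilon_{0} \in (0,1)$. On $I = (0,\infty)$ we take
\begin{equation}\label{heat}
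\rho_{0}(t,x,y) \triangleq G_{t}(x - y - tv), \qquad\text{so that}\qquad K_{\rho_{0}}\varphi = (e^{t\Delta}\varphi)(x - tv).
\end{equation}
We apply Proposition \ref{prop:h}(a) with $\epsilon(t) = \epsilon_{0}\min\{t,1\}$, and set $Y(0) \triangleq \mathrm{id}$ and $\theta \triangleq \tin\circ Y$. Then \eqref{h1} gives \eqref{labels} and property (3). Choosing $\varphi = \tin$ and $\varphi = \beta\circ\tin$ shows that $\theta$ is a renormalized solution.

We check continuity at $t = 0$. If $\varphi$ is smooth, then by \eqref{h2} every Fourier coefficient of $\varphi\circ Y(t)$ converges to that of $\varphi$ as $t \searrow 0$. Since $\|\varphi\circ Y(t)\|_{L^{2}} = \|\varphi\|_{L^{2}}$, the convergence is strong in $L^{2}$. It then holds in $L^{p}$, because $\varphi$ is bounded. Composition with $Y(t)$ is an isometry of $L^{p}$, so by density $\theta(t) \to \tin$ in $L^{p}$.

Next, \eqref{h2} and \eqref{heat} give $\sup_{t>0}\|\partial_{t}\theta(t)\|_{\ast} < \infty$. For $t > 0$ the bracket in \eqref{weak} equals
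\begin{equation*}
\frac{d}{dt}\int\theta\phi\,dx = \int\theta\,\partial_{t}\phi\,dx + \sum_{\ell}\partial_{t}\hat{\theta}(t,\ell)\hat{\phi}(t,-\ell),
\end{equation*}
which is bounded and continuous. Integrating over $(s,\infty)$ and letting $s \searrow 0$ gives \eqref{weak}.

Finally, choose $\ell \neq 0$ with $\widehat{\tin}(\ell) \neq 0$. By \eqref{h2}, $\hat{\theta}(1,\ell)$ converges to $e^{-|\ell|^{2} - i\ell\cdot v}\widehat{\tin}(\ell)$ as $\epsilon_{0} \searrow 0$. These limits fill a circle as $v$ varies. Hence we have constructed infinitely many distinct solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} assuming Proposition \ref{prop:h}]
We take \eqref{heat} with $v = 0$ and apply Proposition \ref{prop:h}(b) with $\epsilon(t) = \min\{\varepsilon(t), t, 1\}/\|\tin\|_{L^{1}}$. Then $\theta \triangleq K_{\rho}\tin$ is continuous for $t > 0$, and
\begin{equation*}
|\theta - e^{t\Delta}\tin| \leq \min\{\varepsilon(t), t\}.
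\end{equation*}
In particular $\theta(t) \to \tin$ in $L^{p}$ as $t \searrow 0$. The inequality for convex $\beta$ is Jensen's inequality. Properties (2)--(3) follow as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} assuming Proposition \ref{prop:h}]
We first claim that for each rearrangement $g$ of $\tin$ and each $\delta > 0$ there is a time-independent kernel $\rho$ with $\|K_{\rho}\tin - g\|_{L^{2}} < \delta$. Partition $\R$ into intervals $E_{n}$ of length $\delta/2$. The sets $A_{n} \triangleq g^{-1}(E_{n})$ and $B_{n} \triangleq (\tin)^{-1}(E_{n})$ have equal measure. Let $P$ be the integral operator associated with
\begin{equation*}
\sum_{n:\,|B_{n}| > 0}|B_{n}|^{-1}1_{A_{n}}(x)1_{B_{n}}(y).
\end{equation*}
This function has unit integral in each variable, so $P$ is a contraction on $L^{2}$. Also $|P\tin - g| \leq \delta/2$. For small $\tau > 0$ the operator $e^{\tau\Delta}Pe^{\tau\Delta}$ is given by a kernel with the required property.

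Put $\delta(t) \triangleq \varepsilon(t)^{2}/(4\|\tin\|_{L^{2}})$. By the claim and the continuity of $f$ and $\delta$, each $s \in J$ has an open neighborhood $U_{s}$ and a kernel $\rho^{s}$ such that $\|K_{\rho^{s}}\tin - f(t)\|_{L^{2}} < \delta(t)$ on $U_{s}\cap J$. On the open set $I\setminus J$ we use the kernel $1$. A smooth partition of unity in time now yields a kernel $\rho_{0}$ on $I$ such that $\bar{\theta} \triangleq K_{\rho_{0}}\tin$ satisfies $\|\bar{\theta}(t) - f(t)\|_{L^{2}} < \delta(t)$ on $J$.

Let $\theta = \tin\circ Y$ be given by Proposition \ref{prop:h}(a), with $\epsilon$ to be chosen. As before, $\theta$ is a renormalized solution. Because $\theta(t)$ and $f(t)$ have the same $L^{2}$-norm,
\begin{equation*}
\|\theta - f\|_{L^{2}}^{2} = 2\int f(f - \theta)\,dx \leq \frac{\varepsilon^{2}}{2} + 2\Big|\int f(\bar{\theta} - \theta)\,dx\Big| \qquad\text{on } J.
\end{equation*}
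For $t$ in a compact subset of $J$, the functions $f(t)$ form a compact subset of $L^{2}$, while $\|\bar{\theta} - \theta\|_{L^{2}} \leq 2\|\tin\|_{L^{2}}$. By \eqref{h2}, the last term is therefore at most $\varepsilon^{2}/2$ on that subset once $\epsilon$ is small enough there. Since $J$ is relatively closed in $I$, one continuous positive $\epsilon$ achieves this on all of $J$.

For the last assertion we take $I = (0,\tau)$, $J = (0,\tau/3]\cup[2\tau/3,\tau)$ and $\varepsilon(t) = t(\tau - t)$, and let $f$ equal one of the two given rearrangements on each component of $J$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:h} assuming Proposition \ref{prop:it}}
For a kernel $\rho$ we set $u_{\rho} \triangleq TK_{\rho}\tin$, which is smooth. We call $(\rho,R)$ a \emph{subsolution} if $\rho$ is a kernel, $R(t,x,y) \in \R^{d}$ is smooth, and
\begin{equation}\label{sub}
\partial_{t}\rho + \dv(\rho u_{\rho} + R) = 0, \qquad \int R\,dy = 0.
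\end{equation}
Every kernel $\rho_{0}$ gives a subsolution with
\begin{equation}\label{R0}
R_{0} \triangleq -\mathcal{R}\big(\partial_{t}\rho_{0} + \dv(\rho_{0}u_{\rho_{0}})\big).
\end{equation}
Indeed, the argument of $\mathcal{R}$ has zero mean in $x$, and its integral in $y$ is $\dv u_{\rho_{0}} = 0$.

We put $L \triangleq 2d + 2$. In the next statement, the index $i = 0$ corresponds to case (b) of Proposition \ref{prop:h}.

\begin{proposition}\label{prop:it}
Assume (H1)--(H2). There are $c_{0}, c_{1} \in (0,1)$ and $C_{1} > 0$, depending only on $d$, $m$ and $\tin$, with the following property. Let $(\rho,R)$ be a subsolution on $I$. Let $\omega: I \to (0,\infty)$ be smooth with $\omega \leq \rho$, and let $\eta: I \to (0,\infty)$ be continuous. Let $i \in \{0,1,\dots,2d\}$, and assume (H3) if $i \neq 0$. Then there is a subsolution $(\rho',R')$ such that, at every time,
\begin{subequations}\label{it}
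\begin{align}
& \rho' \geq 2^{-L}\rho, \qquad |R'| \leq \eta, \qquad \Pi\rho' = \Pi\rho, \label{it1}\\
& \|\rho' - \rho\|_{\ast} + \|\partial_{t}(\rho' - \rho)\|_{\ast} \leq \eta, \label{it2}\\
& V_{j}(\rho') \leq V_{j}(\rho) + \eta \qquad\text{for } 1 \leq j \leq 2d, \label{it3}\\
& V_{i}(\rho') \leq V_{i}(\rho) - c_{0}V_{i}(\rho)^{2} + \eta \qquad\text{if } i \neq 0, \label{it4}\\
& |\rho' - \rho| \leq \omega + \eta \qquad\text{if } i = 0. \label{it5}
\end{align}
\end{subequations}
If in addition $|R| \leq c_{1}\omega^{2}$ everywhere, then we can also ensure that
\begin{equation}\label{it6}
|u_{\rho'} - u_{\rho}| \leq C_{1}\omega + \eta.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:h} assuming Proposition \ref{prop:it}]
We start from $(\rho_{0},R_{0})$ in \eqref{R0}. Choose a smooth positive $\omega_{0}(t)$ with $\omega_{0} \leq \min\{1, \epsilon/4, \rho_{0}\}$, and set $\omega_{q} \triangleq 2^{-Lq}\omega_{0}$. In case (a) we let $i_{q} \in \{1,\dots,2d\}$ be congruent to $q$ modulo $2d$. In case (b) we let $i_{q} = 0$.

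Suppose that $(\rho_{n},R_{n})$ has been constructed for $n \leq q$, with $\rho_{q} \geq \omega_{q}$. We write $u_{n} \triangleq u_{\rho_{n}}$ and $\Xi_{n} \triangleq K_{\rho_{n}}\iota$, and define the continuous positive functions
\begin{align*}
M_{q}(t) &\triangleq 1 + \max_{n \leq q}\sum_{j=1}^{2d}\sum_{\ell}(1+|\ell|)^{2}|\hat{\Xi}_{n,j}(t,\ell)|,\\
\eta_{q} &\triangleq \min\big\{2^{-q-1}\epsilon,\ \omega_{q},\ c_{1}\omega_{q+1}^{2},\ 2^{-q}M_{q}^{-1}\big\}.
\end{align*}
Proposition \ref{prop:it}, applied with $\omega_{q}$, $\eta_{q}$ and $i_{q}$, gives $(\rho_{q+1},R_{q+1})$ with
\begin{equation*}
\rho_{q+1} \geq \omega_{q+1} \qquad\text{and}\qquad |R_{q+1}| \leq c_{1}\omega_{q+1}^{2}.
\end{equation*}
Thus the induction continues, and we may require \eqref{it6} at every step $q \geq 1$. It follows that $|u_{q+1} - u_{q}| \leq (C_{1}+1)\omega_{q}$ for $q \geq 1$. Hence $u_{q}$ converges uniformly to a continuous $u$, while $R_{q} \to 0$ uniformly.

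It suffices to show that there are maps $K(t)$ of the form (a) or (b) such that
\begin{equation}\label{conv}
\sup_{t \in I}\|K_{\rho_{q}}\varphi - K\varphi\|_{L^{p}} \to 0 \qquad\text{for all } p \in [1,\infty) \text{ and } \varphi \in L^{p}.
\end{equation}
Indeed, \eqref{conv} gives $K\varphi \in C(I;L^{p})$. Together with the continuity of $T$ on distributions, it also gives $u = TK\tin$. Multiplying \eqref{sub} by $\varphi(y)$ and integrating in $y$, we find
\begin{equation*}
\partial_{t}K_{\rho_{q}}\varphi + \dv\Big((K_{\rho_{q}}\varphi)u_{q} + \int R_{q}\varphi\,dy\Big) = 0,
\end{equation*}
and we pass to the limit to obtain the transport equation in \eqref{h1}. The identity for $\Pi$ follows from \eqref{it1}. Finally, \eqref{dual} and \eqref{it2} show that the Fourier coefficients of $K_{\rho_{q}}\varphi$ converge in $C^{1}$ in time, and they give \eqref{h2} because $\sum_{q}\eta_{q} \leq \epsilon$.

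In case (b), \eqref{it5} gives $|\rho_{q+1} - \rho_{q}| \leq 2\omega_{q}$. So $\rho_{q}$ converges uniformly to some $\rho$ with $|\rho - \rho_{0}| \leq 4\omega_{0} \leq \epsilon$, and \eqref{conv} holds with $K = K_{\rho}$.

We turn to case (a), and first show that the variances vanish in the limit. Fix $i \in \{1,\dots,2d\}$ and let $z_{q} \triangleq \sup_{t}V_{i}(\rho_{q}) \in [0,\frac{1}{2}]$. By \eqref{it3}, the sequence $z_{q} + 2^{1-q}$ is non-increasing, so $z_{q}$ has a limit. The function $z \mapsto z - c_{0}z^{2}$ is increasing on $[0,\frac{1}{2}]$. Hence \eqref{it4} gives
\begin{equation*}
z_{q+1} \leq z_{q} - c_{0}z_{q}^{2} + 2^{-q} \qquad\text{whenever } i_{q} = i,
\end{equation*}
and the limit must be zero. By \eqref{V},
\begin{equation}\label{Vzero}
\mathcal{V}_{q} \triangleq \sum_{i=1}^{2d}V_{i}(\rho_{q}) = d - \|\Xi_{q}\|_{L^{2}}^{2} \to 0 \qquad\text{uniformly on } I.
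\end{equation}

Next, for $n \geq q$, the bounds \eqref{dual} and \eqref{it2} imply
\begin{equation*}
\Big|\int\Xi_{q}\cdot(\Xi_{n+1} - \Xi_{n})\,dx\Big| \leq M_{n}\eta_{n} \leq 2^{-n}.
\end{equation*}
Therefore, for $q' > q$,
\begin{align*}
\|\Xi_{q'} - \Xi_{q}\|_{L^{2}}^{2} &= \|\Xi_{q'}\|_{L^{2}}^{2} - \|\Xi_{q}\|_{L^{2}}^{2} - 2\int\Xi_{q}\cdot(\Xi_{q'} - \Xi_{q})\,dx\\
&\leq \mathcal{V}_{q} + 2^{2-q}.
\end{align*}
By \eqref{Vzero}, $\Xi_{q}$ converges in $L^{2}$, uniformly on $I$, to some $\Xi \in C(I;L^{2})$. Moreover,
\begin{equation}\label{dirac}
\iint|\iota(y) - \Xi(t,x)|^{2}\rho_{q}(t,x,y)\,dy\,dx = \mathcal{V}_{q} + \|\Xi_{q} - \Xi\|_{L^{2}}^{2} \to 0
\end{equation}
uniformly on $I$. The left side dominates $\int\operatorname{dist}(\Xi,\iota(\T^{d}))^{2}dx$. So for every $t$ we have $\Xi(t) = \iota\circ Y(t)$ almost everywhere, for a measurable map $Y(t): \T^{d} \to \T^{d}$.

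If $\varphi$ is smooth, then $|\varphi(y) - \varphi(y')| \leq C_{\varphi}|\iota(y) - \iota(y')|$. Thus \eqref{dirac} yields $K_{\rho_{q}}\varphi \to \varphi\circ Y$ in $L^{2}$, and by boundedness in every $L^{p}$ with $p < \infty$, uniformly on $I$. Since $\int K_{\rho_{q}}\varphi\,dx = \int\varphi\,dy$, each $Y(t)$ preserves measure. Both $K_{\rho_{q}}$ and composition with $Y(t)$ are then contractions on $L^{p}$, and \eqref{conv} follows by density.
\end{proof}

\subsection{Proof of Proposition \ref{prop:it}}
We obtain $(\rho',R')$ by adding waves one at a time, by means of the following lemma.

\begin{lemma}\label{lem:wave}
Let $(\rho,R)$ be a subsolution, $k$ be regular, $\delta > 0$, and $J \subset I$ be a compact interval. Let $h(t,x,y)$ be smooth and vanish for $t \notin J$, with
\begin{equation*}
\int h\,dy = 0 \qquad\text{and}\qquad |h| \leq \frac{\rho}{8}.
\end{equation*}
Set $H \triangleq K_{h}\tin$. Then there is a subsolution $(\tilde{\rho},\tilde{R})$, equal to $(\rho,R)$ for $t \notin J$, such that at every time
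\begin{subequations}\label{w}
\begin{align}
& \tilde{\rho} \geq \rho/2, \qquad |\tilde{\rho} - \rho| \leq 2|h| + \delta, \qquad \Pi\tilde{\rho} = \Pi\rho, \label{w1}\\
& \|\tilde{\rho} - \rho\|_{\ast} + \|\partial_{t}(\tilde{\rho} - \rho)\|_{\ast} \leq \delta, \label{w2}\\
& |u_{\tilde{\rho}} - u_{\rho}| \leq 2|m(k)||H| + \delta, \label{w3}\\
& V_{j}(\tilde{\rho}) \leq V_{j}(\rho) - \|K_{h}\iota_{j}\|_{L^{2}}^{2} + \delta \qquad\text{for } 1 \leq j \leq 2d, \label{w4}\\
& |\tilde{R} - R + hHm(k)| \leq \delta. \label{w5}
\end{align}
\end{subequations}
\end{lemma}

We deduce Proposition \ref{prop:it} from Lemma \ref{lem:wave} in Sub-subsection \ref{sss:par}, and prove the lemma in Sub-subsections \ref{sss:pert}--\ref{sss:stress}.

\subsubsection{Choice of parameters}\label{sss:par}
Because $\tin$ is non-constant, there is a trigonometric polynomial $B(y)$ with
\begin{equation*}
\int B\,dy = 0 \qquad\text{and}\qquad \int\tin B\,dy = 1.
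\end{equation*}
Let $A_{0} \triangleq \|\tin\|_{L^{1}}$. We fix $\gamma \in (0,A_{0})$ so small that
\begin{equation}\label{gamma}
\sqrt{2\gamma}\Big(\frac{1}{2A_{0}} + \|B\|_{L^{\infty}}\Big) \leq 2^{-L-3},
\end{equation}
and we set
\begin{equation*}
c_{0} \triangleq 2^{-2L-8}, \qquad c_{1} \triangleq \frac{\gamma}{2A_{0}}, \qquad g(t) \triangleq \gamma\,\omega(t)^{2}.
\end{equation*}
We cover $I$ by a locally finite family of compact intervals $J_{l} \subset I$, with each time lying in at most two of them. We take smooth $\psi_{l}(t)$ supported in $J_{l}$ with $\sum_{l}\psi_{l}^{2} = 1$.

\emph{Waves that cancel the flux.} For each $l$, the function $|R|/g$ is bounded on $J_{l}$. By (H2) with $\Lambda$ large, there are regular $k^{l,1},\dots,k^{l,d}$ such that, for $t \in J_{l}$,
\begin{equation}\label{coeff}
R = \sum_{j=1}^{d}r_{l,j}\,m(k^{l,j}) \qquad\text{with}\qquad |r_{l,j}| \leq \frac{g}{2A_{0}}.
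\end{equation}
The coefficients $r_{l,j}(t,x,y)$ are smooth and have zero integral in $y$. If $|R| \leq c_{1}\omega^{2} = g/(2A_{0})$, then $\Lambda = 1$ suffices. In that case we use, for all $l$, one basis $k^{1},\dots,k^{d}$ fixed once and for all.

Let $s_{l,j} \triangleq r_{l,j} + g(t)B(y)$ and $S_{l,j} \triangleq \int\tin s_{l,j}\,dy$. By \eqref{coeff}, $g/2 \leq S_{l,j} \leq 3g/2$ on $J_{l}$. We define
\begin{equation}\label{amp}
h_{l,j} \triangleq \psi_{l}\,\frac{s_{l,j}}{\sqrt{S_{l,j}}}, \qquad\text{so that}\qquad H_{l,j} \triangleq K_{h_{l,j}}\tin = \psi_{l}\sqrt{S_{l,j}}.
\end{equation}
These functions are smooth, and $\int h_{l,j}\,dy = 0$. By \eqref{gamma},
\begin{equation}\label{ampbound}
|h_{l,j}| \leq 2^{-L-3}\omega \qquad\text{and}\qquad |H_{l,j}| \leq \sqrt{2\gamma}\,\omega.
\end{equation}
Since $h_{l,j}H_{l,j} = \psi_{l}^{2}s_{l,j}$, we obtain the key identity
\begin{equation}\label{key}
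\sum_{l}\sum_{j=1}^{d}h_{l,j}H_{l,j}m(k^{l,j}) = R + F, \qquad F \triangleq gB\sum_{l}\psi_{l}^{2}\sum_{j=1}^{d}m(k^{l,j}).
\end{equation}
The field $F$ does not depend on $x$, and $\int F\,dy = 0$.

\emph{Waves that separate the labels.} If $i \neq 0$, we also use the directions $k^{l,0} \triangleq k^{0}$ from (H3), with the amplitudes
\begin{equation*}
h_{l,0} \triangleq 2^{-L-4}\psi_{l}\,\rho\,\big(\iota_{i}(y) - K_{\rho}\iota_{i}(t,x)\big).
\end{equation*}
Then $\int h_{l,0}\,dy = 0$ and $|h_{l,0}| \leq 2^{-L-3}\rho$. Furthermore, $\int K_{h_{l,0}}\iota_{i}\,dx = 2^{-L-4}\psi_{l}V_{i}(\rho)$ by \eqref{V}. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{gain}
\sum_{l}\|K_{h_{l,0}}\iota_{i}\|_{L^{2}}^{2} \geq c_{0}V_{i}(\rho)^{2}.
\end{equation}

\emph{Adding the waves.} We enumerate all pairs $(l,j)$. We apply Lemma \ref{lem:wave} to them in succession, with direction $k^{l,j}$, amplitude $h_{l,j}$, interval $J_{l}$, and $\delta = L^{-1}\min_{J_{l}}\eta$. The amplitudes are those defined above from the original $(\rho,R)$.

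At any given time, at most $L$ of these applications change the subsolution, and each reduces the kernel by a factor of at most two. So the current kernel is always at least $2^{-L}\rho$. Since $|h_{l,j}| \leq 2^{-L-3}\rho$, the hypothesis of the lemma holds at each application. By local finiteness the process stabilizes on compact time intervals, and it produces a subsolution $(\rho',R'')$ with $\rho' \geq 2^{-L}\rho$.

Because $m(k^{0}) = 0$, summing \eqref{w5} and using \eqref{key} gives $|R'' + F| \leq \eta$. We set $R' \triangleq R'' + F$. As $\dv F = 0$ and $\int F\,dy = 0$, the pair $(\rho',R')$ is a subsolution, and \eqref{it1} holds. Summing \eqref{w2} gives \eqref{it2}. Summing \eqref{w4} gives \eqref{it3}, and with \eqref{gain} it gives \eqref{it4}. If $i = 0$, then \eqref{w1} and \eqref{ampbound} give
\begin{equation*}
|\rho' - \rho| \leq L\,2^{-L-2}\omega + \eta \leq \omega + \eta,
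\end{equation*}
which is \eqref{it5}. Finally, if $|R| \leq c_{1}\omega^{2}$, then \eqref{w3}, \eqref{ampbound} and $m(k^{0}) = 0$ give \eqref{it6} with $C_{1} \triangleq 4d\sqrt{2\gamma}\max_{1 \leq j \leq d}|m(k^{j})|$. This proves Proposition \ref{prop:it}, given Lemma \ref{lem:wave}.

\subsubsection{Perturbation}\label{sss:pert}
We now prove Lemma \ref{lem:wave}, writing $u \triangleq u_{\rho}$. We fix $\mu \geq 1$ such that
\begin{equation}\label{mu}
2\mu^{-1}\|h\|_{L^{\infty}} \leq \delta/2.
\end{equation}
The frequency $\lambda \in \N$ will be taken large after $\mu$ has been fixed.

Choose $\chi \in C_{c}^{\infty}((-1,1))$ with $\sum_{n \in \Z}\chi(s-n)^{2} = 1$. Let $\sigma_{n} = 1$ for even $n$ and $\sigma_{n} = 2$ for odd $n$. For $t \in J$ we define
\begin{equation*}
\chi_{n} \triangleq \chi(\mu k\cdot u - n), \qquad \phi_{n} \triangleq \lambda\sigma_{n}\Big(k\cdot x - \frac{n}{\mu}t\Big), \qquad \Phi \triangleq \sqrt{2}\sum_{n}\chi_{n}\cos\phi_{n}.
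\end{equation*}
Only finitely many $\chi_{n}$ are non-zero on $J\times\T^{d}$, and at each point at most two consecutive ones are non-zero. Hence $|\Phi| \leq 2$, and
\begin{equation}\label{square}
\Phi^{2} - 1 = \sum_{n}\chi_{n}^{2}\cos 2\phi_{n} + 4\sum_{n}\chi_{n}\chi_{n+1}\cos\phi_{n}\cos\phi_{n+1}.
\end{equation}
Since $\sigma_{n} \neq \sigma_{n+1}$, no term on the right has zero spatial frequency. Thus $\Phi$ and $\Phi^{2} - 1$ become oscillatory when multiplied by any fixed smooth function vanishing for $t \notin J$.

We define the perturbation and the new kernel by
\begin{equation*}
w \triangleq h\Phi - \Pi(h\Phi), \qquad \tilde{\rho} \triangleq \rho + w.
\end{equation*}
Then $\int w\,dy = 0$ and $\Pi w = 0$, so also $\int w\,dx = 0$. By Lemma \ref{lem:symbol}, $\Pi(h\Phi)$ is negligible. As $|h\Phi| \leq 2|h| \leq \rho/4$ and $\rho$ has a positive minimum for $t \in J$, we see that $\tilde{\rho}$ is a kernel satisfying \eqref{w1} for large $\lambda$. Both $h\Phi$ and $\lambda^{-1}\partial_{t}(h\Phi)$ are oscillatory. Lemma \ref{lem:osc} therefore gives $\|w\|_{\ast} + \|\partial_{t}w\|_{\ast} \lesssim \lambda^{-1}$, which implies \eqref{w2}.

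The velocity changes by $v \triangleq u_{\tilde{\rho}} - u = T(H\Phi - \Pi(H\Phi))$. By Lemma \ref{lem:symbol},
\begin{equation}\label{v}
v = m(k)H\Phi + \lambda^{-1}(\text{oscillatory}) + (\text{negligible}),
\end{equation}
and \eqref{w3} follows. Next, $K_{\tilde{\rho}}\iota_{j}$ equals $K_{\rho}\iota_{j} + (K_{h}\iota_{j})\Phi$ up to a negligible term. We square this identity and integrate in $x$. By \eqref{square} and Lemma \ref{lem:osc}, uniformly in time,
\begin{equation*}
\|K_{\tilde{\rho}}\iota_{j}\|_{L^{2}}^{2} = \|K_{\rho}\iota_{j}\|_{L^{2}}^{2} + \|K_{h}\iota_{j}\|_{L^{2}}^{2} + O(\lambda^{-1}).
\end{equation*}
In view of \eqref{V}, this gives \eqref{w4}.

\subsubsection{Reynolds stress}\label{sss:stress}
Let $D \triangleq \partial_{t} + u\cdot\nabla$. Since $u$ and $v$ are divergence-free, \eqref{sub} yields
\begin{equation}\label{expand}
\partial_{t}\tilde{\rho} + \dv(\tilde{\rho}u_{\tilde{\rho}}) = -\dv R + Dw + v\cdot\nabla\rho + \dv(wv).
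\end{equation}
We define the transport and corrector errors by
\begin{align*}
R_{\mathrm{tr}} &\triangleq \sqrt{2}\,\frac{k}{|k|^{2}}\sum_{n}h\chi_{n}\Big(k\cdot u - \frac{n}{\mu}\Big)\cos\phi_{n},\\
R_{\mathrm{cor}} &\triangleq wv - hH\Phi^{2}m(k).
\end{align*}
Because $|k\cdot u - n/\mu| \leq 1/\mu$ on the support of $\chi_{n}$, \eqref{mu} gives $|R_{\mathrm{tr}}| \leq \delta/2$. By \eqref{v}, $|R_{\mathrm{cor}}| \lesssim \lambda^{-1}$. We can now rewrite \eqref{expand} as
\begin{equation}\label{split}
\partial_{t}\tilde{\rho} + \dv(\tilde{\rho}u_{\tilde{\rho}}) = \dv\big(-R + hHm(k) + R_{\mathrm{tr}} + R_{\mathrm{cor}}\big) + E,
\end{equation}
where
\begin{equation*}
E \triangleq (Dw - \dv R_{\mathrm{tr}}) + v\cdot\nabla\rho + m(k)\cdot\nabla\big(hH(\Phi^{2} - 1)\big).
\end{equation*}

We claim that each of the three terms of $E$ is the sum of an oscillatory and a negligible family. For the first term, we have
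\begin{equation*}
D\phi_{n} = \lambda\sigma_{n}\Big(k\cdot u - \frac{n}{\mu}\Big) \qquad\text{and}\qquad \frac{k}{|k|^{2}}\cdot\nabla\phi_{n} = \lambda\sigma_{n}.
\end{equation*}
So the terms of $D(h\Phi)$ and of $\dv R_{\mathrm{tr}}$ in which the derivative falls on $\phi_{n}$ coincide. The remaining terms are oscillatory, and $D\Pi(h\Phi)$ is negligible. For the second term the claim follows from \eqref{v}. For the third it follows from \eqref{square}, because $m(k)\cdot\nabla\phi_{n} = 0$ by (H1).

Integrating \eqref{split} in $x$ shows that $\int E\,dx = 0$. Thus $E = \dv\mathcal{R}E$, and $|\mathcal{R}E| \lesssim \lambda^{-1}$ by Lemma \ref{lem:osc}. We define
\begin{equation*}
\tilde{R} \triangleq R - hHm(k) - R_{\mathrm{tr}} - R_{\mathrm{cor}} - \mathcal{R}E.
\end{equation*}
The functions $h$ and $w$ have zero integral in $y$, while $u$, $v$, $H$ and $\Phi$ do not depend on $y$. Also $\int v\cdot\nabla\rho\,dy = v\cdot\nabla 1 = 0$. Hence $\int\tilde{R}\,dy = 0$, and \eqref{split} shows that $(\tilde{\rho},\tilde{R})$ is a subsolution. It coincides with $(\rho,R)$ for $t \notin J$. Finally,
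\begin{equation*}
|\tilde{R} - R + hHm(k)| \leq \frac{\delta}{2} + O(\lambda^{-1}),
\end{equation*}
which gives \eqref{w5} for large $\lambda$. This completes the proof of Lemma \ref{lem:wave}, and thus of Theorems \ref{thm1}--\ref{thm3}. \qed

\section{Appendix}

\subsection{Verification of (H1)--(H3)}\label{sub:symbols}
Consider the MG symbol \eqref{MG}. It is real and even, and expanding the numerator shows that $k\cdot m(k) = 0$. For $k_{3} \neq 0$ the denominator is at least $a^{2}|k|^{2}$, so $|m(k)| \leq C|k|^{2}$. This proves (H1). Every $k$ with $k_{3} \neq 0$ is regular, and $m(0,0,1) = 0$, which proves (H3).

For (H2), let $k = (N^{2}, \sigma N, s)$ with $\sigma, s \in \{-1,1\}$ and $N \in \N$. The denominator in \eqref{MG} is $(a^{2}+b^{2})N^{4}(1 + o(1))$ as $N \to \infty$. The numerators have the leading terms $a\sigma sN^{5}$, $-asN^{6}$ and $bN^{6}$. Therefore,
\begin{equation*}
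m(k) = \frac{1}{a^{2}+b^{2}}\operatorname{diag}(aN, aN^{2}, bN^{2})\left[\begin{pmatrix}\sigma s\\ -s\\ 1\end{pmatrix} + o(1)\right].
\end{equation*}
The choices $(\sigma,s) = (1,1), (1,-1), (-1,1)$ give the vectors $(1,-1,1)$, $(-1,1,1)$ and $(-1,-1,1)$, whose determinant is $4$. For large $N$, the matrix whose columns are the three corresponding values of $m$ is thus invertible, and its inverse has norm $O(N^{-1})$. This proves (H2).

Hydrostatic flow in a porous medium is governed by
\begin{equation*}
u' = -\nabla'\pi, \qquad \partial_{x_{d}}\pi = \theta, \qquad \dv u = 0,
\end{equation*}
where a prime denotes the first $d-1$ components. Its symbol is $m(k) = (-k'/k_{d},\ |k'|^{2}/k_{d}^{2})$ for $k_{d} \neq 0$, and we set $m(k) = 0$ for $k_{d} = 0$. Then (H1) is immediate, and (H3) holds with $k^{0} = e_{d}$. For a unit vector $e \in \Z^{d-1}$ we have $m(Ne,1) = (-Ne, N^{2})$. The $d$ choices $e = e_{1},\dots,e_{d-1},-e_{1}$ give (H2).

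\subsection{Proof of Lemma \ref{lem:osc}}
The negligible case is immediate from the Fourier series. In the oscillatory case it suffices to treat $f = Ae^{ij\lambda k\cdot x}$ with $j \neq 0$ and $A = a_{j,\lambda}$. Put $\ell' \triangleq \ell - j\lambda k$. Uniformly in $(t,y,\lambda)$,
\begin{equation*}
|\hat{f}(\ell)| = |\hat{A}(\ell')| \lesssim (1+|\ell'|)^{-d-2} \qquad\text{and}\qquad \lambda \leq |\ell| + |\ell'| \leq (1+|\ell|)(1+|\ell'|).
\end{equation*}
It follows that $(1+|\ell|)^{-2}|\hat{f}(\ell)| \lesssim \lambda^{-2}$. This bounds $\|f\|_{\ast}$, and taking $\ell = 0$ it bounds $\int f\,dx$. Moreover,
\begin{equation*}
\|\mathcal{R}f\|_{L_{x}^{\infty}} \leq \sum_{\ell \neq 0}\frac{|\hat{f}(\ell)|}{|\ell|} \lesssim \lambda^{-1}\sum_{\ell'}(1+|\ell'|)^{-d-1} \lesssim \lambda^{-1}. \qed
\end{equation*}

\subsection{Proof of Lemma \ref{lem:symbol}}
Since $k_{d} \neq 0$, each integration by parts in $x_{d}$ in the integral defining $\Pi f_{\lambda}$ gains a factor $\lambda^{-1}$. Each derivative of $\Pi f_{\lambda}$ costs at most a factor $\lambda$. Hence $\Pi f_{\lambda}$ is negligible.

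Next, expanding $A$ in a Fourier series gives
\begin{equation*}
Tf_{\lambda} - m(k)f_{\lambda} = e^{i\lambda(jk\cdot x - ct)}\sum_{\ell}\big(m(j\lambda k + \ell) - m(k)\big)\hat{A}(\ell)e^{i\ell\cdot x}.
\end{equation*}
Because $k$ is regular, there is $c_{k} > 0$ such that $|m(j\lambda k + \ell) - m(k)| \lesssim |\ell|/\lambda$ for $|\ell| \leq c_{k}\lambda$. For $|\ell| > c_{k}\lambda$, (H1) bounds the same difference by $C(1+|\ell|)^{N_{0}}$. In both cases,
\begin{equation*}
|m(j\lambda k + \ell) - m(k)| \lesssim \lambda^{-1}(1+|\ell|)^{N_{0}+1}.
\end{equation*}
The coefficients $\hat{A}(\ell)$ decay faster than any power of $|\ell|$. So the sum and each of its $x$-derivatives are $O(\lambda^{-1})$, uniformly in the remaining variables. \qed

\begin{thebibliography}{99}

\bibitem{B89} Y. Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. \textbf{2} (1989), 225--255.

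\bibitem{CCF21} A. Castro, D. C\'ordoba, and D. Faraco, \emph{Mixing solutions for the Muskat problem}, Invent. Math. \textbf{226} (2021), 251--348.

\bibitem{C01} P. Constantin, \emph{An Eulerian--Lagrangian approach for incompressible fluids: local theory}, J. Amer. Math. Soc. \textbf{14} (2001), 263--278.

\bibitem{CFG11} D. C\'ordoba, D. Faraco, and F. Gancedo, \emph{Lack of uniqueness for weak solutions of the incompressible porous media equation}, Arch. Ration. Mech. Anal. \textbf{200} (2011), 725--746.

\bibitem{DS09} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. \textbf{170} (2009), 1417--1436.

\bibitem{DS13} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. \textbf{193} (2013), 377--407.

\bibitem{FRV12} S. Friedlander, W. Rusin, and V. Vicol, \emph{On the supercritically diffusive magnetogeostrophic equations}, Nonlinearity \textbf{25} (2012), 3071--3097.

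\bibitem{FS15} S. Friedlander and A. Suen, \emph{Existence, uniqueness, regularity and instability results for the viscous magneto-geostrophic equation}, Nonlinearity \textbf{28} (2015), 3193--3217.

\bibitem{FV11a} S. Friedlander and V. Vicol, \emph{Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 283--301.

\bibitem{FV11b} S. Friedlander and V. Vicol, \emph{On the ill/well-posedness and nonlinear instability of the magneto-geostrophic equations}, Nonlinearity \textbf{24} (2011), 3019--3042.

\bibitem{G26} N. Gismondi, \emph{Nontrivial integrable weak stationary solutions to active scalar equations with non-odd drift}, arXiv:2601.14592 (2026).

\bibitem{IV15} P. Isett and V. Vicol, \emph{H\"older continuous solutions of active scalar equations}, Ann. PDE \textbf{1} (2015), Art. 2.

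\bibitem{M08} H. K. Moffatt, \emph{Magnetostrophic turbulence and the geodynamo}, in IUTAM Symposium on Computational Physics and New Perspectives in Turbulence, Springer, Dordrecht, 2008, 339--346.

\bibitem{ML94} H. K. Moffatt and D. E. Loper, \emph{The magnetostrophic rise of a buoyant parcel in the Earth's core}, Geophys. J. Int. \textbf{117} (1994), 394--402.

\bibitem{N54} J. Nash, \emph{$C^{1}$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{R95} S. G. Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}, Ph.D. thesis, University of Chicago, 1995.

\bibitem{S11} R. Shvydkoy, \emph{Convex integration for a class of active scalar equations}, J. Amer. Math. Soc. \textbf{24} (2011), 1159--1174.

\bibitem{S12} L. Sz\'ekelyhidi Jr., \emph{Relaxation of the incompressible porous media equation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 491--509.

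\end{thebibliography}

\end{document}
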